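\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newcommand\Z{{\mathbb Z}}
\newcommand\Q{{\mathbb Q}}
\newcommand\R{{\mathbb R}}
\newcommand\C{{\mathbb C}}
\newcommand\Gm{{\mathbb G_m}}
\newcommand\cA{{\mathcal A}}
\newcommand\cI{{\mathcal I}}
\newcommand\cJ{{\mathcal J}}
\newcommand\cK{{\mathcal K}}
\newcommand\cU{{\mathcal U}}
\newcommand\cZ{{\mathcal Z}}
\newcommand\ff{{\mathfrak f}}
\newcommand\fg{{\mathfrak g}}
\newcommand\fk{{\mathfrak k}}
\newcommand\fn{{\mathfrak n}}
\newcommand\fp{{\mathfrak p}}
\newcommand\fu{{\mathfrak u}}
\newcommand\fsl{{\mathfrak{sl}}}
\newcommand\e{\epsilon}
\newcommand\ee{{\mathbf e}}
\newcommand\bt{{\mathbf t}}
\newcommand\bz{{\mathbf z}}
\newcommand\bX{{\mathbf X}}
\newcommand\bY{{\mathbf Y}}
\newcommand\bL{{\mathbf L}}
\newcommand\bmu{{\boldsymbol\mu}}
\newcommand\bsigma{{\boldsymbol\sigma}}
\newcommand\sv{{\mathsf s}}
\newcommand\sw{{\mathsf w}}
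\newcommand\MTM{{\mathsf{MTM}}}
\newcommand\SL{{\mathrm{SL}}}
\newcommand\op{{\mathrm{op}}}
\newcommand\elp{{\mathrm{ell}}}
\newcommand\gon{{\mathrm{gon}}}
\DeclareMathOperator\ad{ad}
\DeclareMathOperator\pr{pr}
\DeclareMathOperator\inv{inv}
\DeclareMathOperator\Aut{Aut}
\DeclareMathOperator\Der{Der}
\DeclareMathOperator\Ext{Ext}
\DeclareMathOperator\Gr{Gr}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{bigtheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[The Galois action on the Tate curve minus $\bmu_N$]{The motivic Galois action on the Tate curve minus $\bmu_N$ in all depths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The motivic Lie algebra $\fk_N$ of $\Z[\bmu_N,1/N]$ acts on the unipotent fundamental group of the first order Tate curve with $\bmu_N$ removed. Hopper showed that, modulo depth 2, its generators act by linear combinations of the derivations attached to $\Gamma_1(N)$ Eisenstein series. We describe the action in all depths, for every $N$. An element of $\fk_N$ acts by a Lie series in the Eisenstein derivations if and only if it acts trivially on mixed Tate motives over $\Z$. We also find the constants in Hopper's theorem in closed form, give a formula to all orders for the action of the canonical complex generators, and embed the whole depth graded of $\fk_N$ in the Lie algebra of Eisenstein derivations.

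The proof transports the real structure of the KZB local system between two cusps. At one the elliptic curve becomes a nodal cubic, and at the other an $N$-gon.
\end{abstract}

\maketitle

\section{Introduction}

Fix $N\ge1$. Write $\MTM_N$ for the category of mixed Tate motives over $\Z[\bmu_N,1/N]$ and $\fk_N$ for its motivic Lie algebra \cite{DG}. Hopper \cite{hopper} showed that the Lie algebra of the unipotent fundamental group of the first order Tate curve $E_{\partial/\partial q}$ with $\bmu_N$ removed is a pro-object of $\MTM_N$. Its de~Rham realization is
$$
\fp_N=\bL(\bX,\bY,\bt_\zeta\mid\zeta\in\bmu_N)^\wedge\Big/\Big([\bX,\bY]=\sum_\zeta\bt_\zeta\Big),
$$
so there is a representation $\phi_\elp:\fk_N\to\Der\fp_N$. This paper expresses $\phi_\elp$, in all depths, in terms of the derivations of the $\Gamma_1(N)$ KZB connection and of data of level 1.

\subsection{Eisenstein derivations}

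The KZB connection \cite{CG,hopper:kzb} attaches a derivation $\e_{k,\zeta}$ of $\fp_N$ to each $k\ge2$ and $\zeta\in\bmu_N$. Its coefficient in the connection is an Eisenstein series of weight $k$. It is the highest weight vector of an irreducible $\fsl_2$-module, with lowest weight vector $\e^\op_{k,\zeta}$. Let $\fu_N$ be the closed Lie subalgebra of $\Der\fp_N$ generated by these modules.

In each weight $m\ge2$, the free Lie algebra $\fk_N$ has generators $\bsigma_{m,\zeta}$ indexed by the primitive $N$th roots of unity up to conjugation. They are well defined modulo commutators. The main theorem of \cite{hopper} (Theorem 2 and \S11) says that
\begin{equation}\label{eqn:hopper}
\phi_\elp(\bsigma_{m,\zeta})\equiv\e^\op_{m+1,\zeta}+\sum_{\eta\text{ not primitive}}c_\eta\,\e^\op_{m+1,\eta}
\end{equation}
modulo depth 2, that is, modulo terms of degree at least 2 in the $\bt_\eta$. The rational numbers $c_\eta$ are computed there when $N$ is a prime power or 6.

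More is known when $N=1$. Hain and Matsumoto \cite{HM} write the image of each generator as an $\fsl_2$-invariant \emph{arithmetic part} plus an element of $\fu_1$. See also \cite{enriquez,brown:depth3,DDD}. By theorems of Takao \cite{takao} and Brown \cite{brown:MTM}, no nonzero element of $\fk_1$ acts by an element of $\fu_1$. This is the genus 1 case of Oda's conjecture in its unipotent form. A pro-$\ell$ version of Oda's problem for curves with automorphisms is studied in \cite{CP}. In level 2, Claasen et al.\ \cite{level2} derive expansions of the generators from a conjectural equivariance property.

Our first result settles, for every $N$, which elements of $\fk_N$ act through $\fu_N$. Base change $\MTM_1\to\MTM_N$ gives a surjection $\pr:\fk_N\to\fk_1$. In \S\ref{sec:gon} we write down a representation $\phi_\gon:\fk_1\to\Der\fp_N$, which comes from an $N$-gon of copies of $\mathbb P^1-\{0,1,\infty\}$.

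\begin{bigtheorem}\label{bthm:oda}
For every $N\ge1$, the images of $\phi_\elp$ and $\phi_\gon$ normalize $\fu_N$, and for all $\sigma\in\fk_N$:
\begin{enumerate}[(i)]
\item $\phi_\elp(\sigma)-\phi_\gon(\pr\sigma)\in\fu_N$;
\item $\phi_\elp(\sigma)\in\fu_N$ if and only if $\pr\sigma=0$.
\end{enumerate}
Hence $\fu_N+\phi_\elp(\fk_N)$ is a semidirect product $\fu_N\rtimes\fk_1$.
\end{bigtheorem}

Thus the part of the Galois action that survives modulo $\fu_N$ does not depend on the level.

\subsection{The action of the generators}

Suppose $\zeta$ is a primitive $N$th root of unity and $\eta\in\bmu_N$ has order $n$. Let $Q$ be the product of the primes that divide $N$ but not $n$, and let $\varphi$ be Euler's function. For $m\ge2$ set
\begin{equation}\label{eqn:b}
b_{m,\zeta}(\eta)=\frac{(N/n)^{m-1}}{\prod_{p\mid Q}\big(1-p^{(m-1)\varphi(n)}\big)}\sum_{\substack{k\mid Q^{\varphi(n)-1}\\ \zeta^{kN/n}=\eta}}k^{m-1}.
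\end{equation}
Fix generators $\bsigma_3,\bsigma_5,\dots$ of $\fk_1$, normalized as in \S\ref{sec:depth}. For odd $m$, let $\bz_m$ be the $\fsl_2$-invariant part of $\phi_\gon(\bsigma_m)$. For even $m$, put $\bz_m=0$. The \emph{head} of a derivation is its nonzero component of lowest degree.

\begin{bigtheorem}\label{bthm:gen}
Suppose $N\ge3$ and $m\ge2$. After $\bsigma_{m,\zeta}$ is changed by a suitable element of $[\fk_N,\fk_N]$, there is an identity
$$
\phi_\elp(\bsigma_{m,\zeta})=\sum_{\eta\in\bmu_N}b_{m,\zeta}(\eta)\,\e^\op_{m+1,\eta}+\frac{2N^{m-1}}{\prod_{p\mid N}(1-p^{m-1})}\,\bz_m+R_{m,\zeta}
$$
in $\Der\fp_N$, with $R_{m,\zeta}\in[\fu_N,\fu_N]$. The first sum is the head of $\phi_\elp(\bsigma_{m,\zeta})$.
\end{bigtheorem}

So the generators of even weight have no arithmetic part, and all generators of a given odd weight have the same one. Theorem \ref{thm:decomp} is the version for all $N\ge1$ and all homogeneous elements of $\fk_N$.

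The higher terms depend on the choice of generators. Over $\C$ there is a canonical choice. Each $r\in(\Z/N\Z)^\times$ gives a single-valued element $\sv_r$ of the motivic Galois group, and $\fk_N\otimes\C$ is generated by its weight 1 part and the homogeneous components of the $\log\sv_r$ (\S\ref{sec:sv}). Let $\sv$ be the single-valued element of level 1.

\begin{bigtheorem}\label{bthm:sv}
For all $N\ge1$ and $r\in(\Z/N\Z)^\times$,
$$
\phi_\elp(\sv_r)=S_r\,\phi_\gon(\sv)\,\overline{S}_r^{\,-1}.
$$
Here $S_r\in(\SL_2\ltimes\exp\fu_N)(\C)$ is the generating series of iterated Eisenstein integrals between two cusps defined in \S\ref{sec:modular}, and the bar is the conjugation that fixes $\bX$, $2\pi i\bY$ and each $2\pi i\bt_\zeta$.
\end{bigtheorem}

\subsection{The depth filtration on $\fk_N$}

The purpose of \eqref{eqn:hopper} is to turn relations in the depth graded Lie algebra $\Gr_D^\bullet\fk_N$, such as those found by Goncharov \cite{gonch}, into relations between Eisenstein derivations. This can be done in every depth, including for elements that are not brackets of elements of depth 1.

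\begin{bigtheorem}\label{bthm:depth}
For every $N\ge1$, taking the head of $\phi_\elp$ defines an injective homomorphism of bigraded Lie algebras $\Gr^\bullet_D\fk_N\to\fu_N$. Its image consists of lowest weight vectors for $\fsl_2$.
\end{bigtheorem}

We do not determine the relations in $\fu_N$ or in $\Gr_D^\bullet\fk_N$.

\subsection{Outline}

Sections 2 and 3 fix notation and collect what we need about mixed Tate motives. Section 4 glues genus 0 Galois actions around a polygon, and Section 5 computes heads. Section 6 shows that the KZB connection joins the nodal cubic to the $N$-gon. The four theorems are proved in Section 7, and Section 8 draws two consequences for periods.

Several of the methods are borrowed. Gluing Galois actions along a degenerate curve goes back to Ihara and Nakamura \cite{IN}. For the nodal cubic it appears in \cite{enriquez,HM,hopper}. The single-valued element is from \cite{brown:sv}, and Brown \cite{brown:eqv} applies it to iterated Eisenstein integrals in level 1. The normalization statement in Theorem \ref{bthm:oda} is modelled on Andr\'e's theorem \cite{andre} that connected monodromy is normal in the generic Mumford--Tate group.

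\section{Notation and conventions}

Lie algebras are completed, subalgebras are closed, and maps are continuous. A dot denotes the adjoint action of a Lie algebra, of its enveloping algebra, or of its group. We put $\xi=e^{2\pi i/N}$.

Paths are composed from left to right. Given a 1-form $\omega$ with values in a pronilpotent Lie algebra, we set
$$
I(\alpha)=1+\int_\alpha\omega+\int_\alpha\omega\omega+\cdots,
$$
with the usual regularization at tangential end points. Then $I(\alpha\beta)=I(\alpha)I(\beta)$.

Give $\bX$, $\bY$ and $\bt_\zeta$ the bidegrees $(1,0)$, $(0,1)$ and $(1,1)$. An element or a derivation of bidegree $(d,m)$ has \emph{weight} $m$ and \emph{degree} $d+m$. In the language of \cite{hopper}, it has $M$-weight $-2m$ and $W$-weight $-d-m$.

The Lie algebra $\fp_N$ is free on $\bX$, $\bY$ and the $\bt_\zeta$ with $\zeta\ne1$. By Lazard elimination, $\bX$ and the elements $\bY^j\cdot\bt_\zeta$ ($j\ge0$, $\zeta\in\bmu_N$) freely generate a subalgebra. Hence so do $\bY$ and the $\bt_\zeta$. The centralizers of $\bX$ and $\bY$ are the lines they span. So a derivation of bidegree $(d,m)$ with $d,m\ge1$ is determined by its values on the $\bt_\zeta$ and on one of $\bX$, $\bY$.

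The group $\SL_2$ acts linearly on $H=\Q\bX\oplus\Q\bY$ and fixes the $\bt_\zeta$. Put $\e_0=\bY\partial/\partial\bX\in\fsl_2$. The element $\bX\partial/\partial\bX-\bY\partial/\partial\bY$ of $\fsl_2$ acts on bidegree $(d,m)$ by $d-m$.

For $k\ge2$ and $\zeta\in\bmu_N$, the derivation $\e_{k,\zeta}$ of \cite[\S7.1]{hopper:kzb} has bidegree $(k-1,1)$ and is given by
\begin{equation}\label{eqn:eps}
\bX\mapsto[u_1,\bX],\quad \bt_\beta\mapsto[u_1-u_\beta,\bt_\beta],\quad\text{where } u_\beta=\bX^{k-2}\cdot\big(\bt_{\beta\zeta}+(-1)^k\bt_{\beta\bar\zeta}\big).
\end{equation}
We have $\e_{k,\bar\zeta}=(-1)^k\e_{k,\zeta}$ and $\e_{2,1}=2\ad\bt_1$. If it is nonzero, $\e_{k,\zeta}$ is a highest weight vector of a copy of $S^{k-2}H$. Therefore $\e^\op_{k,\zeta}=\e_0^{k-2}\cdot\e_{k,\zeta}/(k-2)!$ is given by \eqref{eqn:eps} with $\bY$ in place of $\bX$.

The Lie algebra $\fu_N$ is generated by the $\e_0^j\cdot\e_{k,\zeta}$. It is bigraded and pronilpotent. Put $\cU=\exp\fu_N$ and $G=\SL_2\ltimes\cU\subset\Aut\fp_N$. The Lie algebra of $G$ is $\fg=\fsl_2\ltimes\fu_N$, and $\ad\bt_1$ is central in it.

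\section{Review of mixed Tate motives}

We use the canonical fiber functor of $\MTM_N$, which takes values in graded $\Q$-vector spaces, and we give $\Q(m)$ weight $m$. Let $\cK_N=\exp\fk_N$ be the prounipotent radical of the motivic Galois group. The weight $m$ part of $H_1(\fk_N)$ is dual to $\Ext^1_{\MTM_N}(\Q,\Q(m))$. Base change from level 1 is injective on these groups, so $\pr:\fk_N\to\fk_1$ is surjective.

\subsection{The fundamental groupoid of $\Gm-\bmu_N$}

The facts in this subsection are in \cite[\S\S4--5]{DG}. Put $U_N=\Gm-\bmu_N$ and $\Sigma=\{0,\infty\}\cup\bmu_N$. Use the tangential base points $\partial/\partial w$ at $0$, $\partial/\partial w^{-1}$ at $\infty$, and $\zeta\partial/\partial w$ at $\zeta$. The unipotent fundamental groupoid of $U_N$ on these base points is motivic. In its canonical realization, the set of arrows from $x$ to $y$ is a copy of $\exp\ff_N$, where
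$$
\ff_N=\bL(\ee_x\mid x\in\Sigma)^\wedge\Big/\Big(\sum_x\ee_x=0\Big)
$$
and each $\ee_x$ has weight 1. For $r\in(\Z/N\Z)^\times$, consider the embedding $\zeta\mapsto\zeta^r$ of $\Q(\bmu_N)$ in $\C$. Its comparison map sends a path $\delta$ to the series $I(\delta)$ of the form
\begin{equation}\label{eqn:KZ}
\omega_r=\ee_0\frac{dw}{w}+\sum_\zeta\ee_\zeta\frac{dw}{w-\zeta^r}.
\end{equation}

Let $\cA_N$ be the group of linear or antilinear automorphisms of the complex points of this groupoid that fix each object $x$ and the loop $\exp(2\pi i\ee_x)$ at $x$. Concretely, $g\in\cA_N$ acts on an arrow $f$ from $x$ to $y$ by
$$
g(f)=g_x^{-1}\,g_*(f)\,g_y.
$$
Here $g_*$ is a linear or antilinear automorphism of $\ff_N\otimes\C$, each $g_x$ lies in $\exp(\ff_N\otimes\C)$, and
\begin{equation}\label{eqn:A}
g_1=1,\qquad g_*(2\pi i\ee_x)=g_x\cdot2\pi i\ee_x.
\end{equation}
Local monodromy is motivic, so $\cK_N(\C)$ acts through $\cA_N$.

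Differentiating, each $\sigma\in\fk_N$ gives a derivation of $\ff_N$ and elements $\sigma_x\in\ff_N$. The action commutes with the rotations $[\zeta]:\ee_x\mapsto\ee_{\zeta x}$ and with the inversion $\inv:\ee_x\mapsto\ee_{1/x}$. Thus
\begin{equation}\label{eqn:sigma}
\sigma(\ee_x)=[\sigma_x,\ee_x],\qquad\sigma_\zeta=\sigma_0-[\zeta]\sigma_0,\qquad\sigma_\infty=\inv(\sigma_0).
\end{equation}
The map $\ff_N\to\ff_1$ that kills the $\ee_\zeta$ with $\zeta\ne1$ sends $\sigma_x$ to $(\pr\sigma)_x$ for $x=0,1,\infty$.

\subsection{Depth}\label{sec:depth}

View $\ff_N$ as free on $\ee_0$ and the $\ee_\zeta$. Let $D^d\ff_N$ be the part of degree at least $d$ in the $\ee_\zeta$. Then $\sigma\in D^d\fk_N$ means that $\sigma_0\in D^d\ff_N$. The path torsor of $\Gm$ from $1$ to $\partial/\partial w$ at $0$ is trivial, so $D^1\fk_N=\fk_N$. For $\sigma$ of weight $m$, define $c_\sigma:\bmu_N\to\Q$ by
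$$
\sigma_0\equiv\sum_\eta c_\sigma(\eta)\,\ee_0^{m-1}\cdot\ee_\eta\bmod D^2.
$$

\begin{theorem}[{\cite[Thm 6.8]{DG}}]\label{thm:DG}
For $m\ge2$, the map $\sigma\mapsto c_\sigma$ identifies the weight $m$ part of $H_1(\fk_N)$ with the space of functions $c:\bmu_N\to\Q$ such that $c(\bar\eta)=(-1)^{m-1}c(\eta)$ and
\begin{equation}\label{eqn:dist}
c(\eta)=e^{m-1}\sum_{w^e=\eta}c(w)\qquad(e\mid N,\ \eta\in\bmu_{N/e}).
\end{equation}
\end{theorem}

When $N\ge3$, the function of the generator $\bsigma_{m,\zeta}$ of \cite{hopper} is $1$ at $\zeta$, is $(-1)^{m-1}$ at $\bar\zeta$, and vanishes at the other primitive roots. We normalize $\bsigma_m\in\fk_1$ by $c_{\bsigma_m}(1)=1$.

\begin{lemma}\label{lem:b}
If $m\ge2$ and $c$ satisfies \eqref{eqn:dist}, then $c(\eta)=\sum_{\zeta\ \mathrm{primitive}}b_{m,\zeta}(\eta)\,c(\zeta)$ for all $\eta\in\bmu_N$.
\end{lemma}

\begin{proof}
Take $n$ and $Q$ as in \eqref{eqn:b}, and put $s=m-1$ and $e=N/n$. For $k$ prime to $n$, let $\eta^{1/k}$ be the $k$th root of $\eta$ in $\bmu_n$, and set $(V_kc)(\eta)=c(\eta^{1/k})$.

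A solution of $w^e=\eta$ is primitive unless it lies in $\bmu_{N/p}$ for some $p\mid Q$. For $k\mid Q$, the solutions in $\bmu_{N/k}$ are the solutions of $w^{e/k}=\eta^{1/k}$. Inclusion--exclusion and \eqref{eqn:dist} therefore give
$$
e^s\sum_{\substack{\zeta\text{ primitive}\\ \zeta^e=\eta}}c(\zeta)=\Big(\prod_{p\mid Q}(1-p^sV_p)\,c\Big)(\eta).
$$
This holds for every $\eta$ of order $n$. Since $V_p^{\varphi(n)}=1$, the operator on the right has inverse $\prod_{p\mid Q}(1-p^{s\varphi(n)})^{-1}\sum_{k\mid Q^{\varphi(n)-1}}k^sV_k$. Apply it to both sides.
\end{proof}

\subsection{Canonical generators over $\C$}\label{sec:sv}

The complexified canonical realization of a motive carries two kinds of antilinear involution. The involution $\kappa$ fixes $(2\pi i)^m$ times each rational vector of weight $m$. The involution $\kappa_r$ fixes the Betti realization for the embedding $\zeta\mapsto\zeta^r$. Both are natural and compatible with tensor products, and they agree on $\Q(1)$. Hence
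$$
\sv_r:=\kappa_r\kappa\in\cK_N(\C).
$$
The image $\sv$ of $\sv_r$ in $\cK_1(\C)$ does not depend on $r$. Both $\kappa$ and $\kappa_r$ define elements of $\cA_N$, and $\kappa_r$ fixes the series $I(\delta)$ of $\omega_r$ for every path $\delta$.

\begin{lemma}\label{lem:borel}
The Lie algebra $\fk_N\otimes\C$ is generated by its weight 1 part and the homogeneous components of the $\log\sv_r$.
\end{lemma}

\begin{proof}
Let $m\ge2$. Take an extension of $\Q$ by $\Q(m)$ with canonical basis $v_0,v_m$, and let $v_0+\nu_rv_m$ be a Betti vector for the $r$th embedding. Then
$$
\sv_rv_0=v_0+\big(\nu_r-(-1)^m\bar\nu_r\big)v_m.
$$
So, as a functional on $\Ext^1(\Q,\Q(m))$, the weight $m$ component of $\log\sv_r$ is twice the regulator at that embedding, with values in $\C/(2\pi i)^m\R=i^{m-1}\R$. By the theorems of Borel and Beilinson, these regulators are jointly injective on $\Ext^1(\Q,\Q(m))\otimes\R$ (see \cite[\S1.6]{DG}). Hence the components span the weight $m$ part of $H_1(\fk_N)\otimes\C$.
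\end{proof}

\section{The Galois action on a polygon}\label{sec:gon}

In this section $(n,\ell)$ is either $(1,N)$ or $(N,1)$. We glue $n$ copies of $U_\ell$ in a cycle, joining $0$ in each copy to $\infty$ in the next. Relabel the generators $\bt$ as $\bt_{j,\zeta}$ with $j\in\Z/n\Z$ and $\zeta\in\bmu_\ell$. In the first case $\bt_{0,\zeta}=\bt_\zeta$, and in the second $\bt_{j,1}=\bt_{\xi^j}$.

\subsection{The Hain maps}

For $j\in\Z$ define $\Psi_j:\ff_\ell\to\fp_N$ by
\begin{equation}\label{eqn:Psi}
\ee_\zeta\mapsto e^{-j\bX/n}\cdot\bt_{j,\zeta},\qquad
\ee_0\mapsto\bY+\sum_{j-n<k\le j}\ \sum_{\zeta\in\bmu_\ell}\Big(\frac{e^{-k\bX/n}}{e^\bX-1}-\frac1\bX\Big)\cdot\bt_{k,\zeta}.
\end{equation}
These maps are rational and preserve weight. They satisfy
\begin{equation}\label{eqn:node}
\Psi_j(\ee_0)+\Psi_{j+1}(\ee_\infty)=0,\qquad\Psi_{j+n}=e^{-\bX}\cdot\Psi_j.
\end{equation}
The first identity follows by subtracting the sums for $j$ and $j+1$. The second follows from
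\begin{equation}\label{eqn:expY}
e^{s\bX}\cdot\bY=\bY+\frac{e^{s\bX}-1}{\bX}\cdot\sum_{\eta\in\bmu_N}\bt_\eta.
\end{equation}
When $n=1$, the map $\Psi:=\Psi_0$ is the Hain map of \cite[\S5.3]{hopper}, given by $\ee_0\mapsto\frac{\bX}{e^\bX-1}\cdot\bY$ and $\ee_\zeta\mapsto\bt_\zeta$.

\subsection{Gluing}

A \emph{chain} is a sequence $f_0,\dots,f_k$ of complex arrows of the groupoid of $U_\ell$, together with integers $j_0=0,j_1,\dots,j_k$, where $n\mid j_k$. We require that $f_0$ starts at $1$, that $f_k$ ends at $1$, and that for each $a\ge1$ one of the following holds:
\begin{itemize}
\item $f_{a-1}$ ends at $0$, $f_a$ starts at $\infty$, and $j_a=j_{a-1}+1$;
\item $f_{a-1}$ ends at $\infty$, $f_a$ starts at $0$, and $j_a=j_{a-1}-1$.
\end{itemize}
The \emph{value} of the chain is
$$
\langle f_0,\dots,f_k\rangle=\Psi_{j_0}(f_0)\cdots\Psi_{j_k}(f_k)\,e^{-j_k\bX/n}\in\exp(\fp_N\otimes\C).
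$$
For $g\in\cA_\ell$ and $j\in\Z$, define $h_j$ by $h_0=1$ and $h_{j+1}=h_j\Psi_j(g_0)\Psi_{j+1}(g_\infty)^{-1}$.

\begin{prop}\label{prop:glue}
For each $g\in\cA_\ell$ there is a unique automorphism $\phi(g)$ of $\fp_N\otimes\C$, linear or antilinear as $g$ is, such that
\begin{equation}\label{eqn:phi}
\phi(g)\big(\Psi_j(v)\big)=h_j\cdot\Psi_j(g_*v),\qquad\phi(g)(e^{-\bX})=h_ne^{-\bX}
\end{equation}
for all $j\in\Z$ and $v\in\ff_\ell\otimes\C$. It sends $\langle f_0,\dots,f_k\rangle$ to $\langle gf_0,\dots,gf_k\rangle$, and $\phi$ is a homomorphism.
\end{prop}

\begin{proof}
Form the free product of the line spanned by $\bX$ and $n$ copies of $\ff_\ell$, indexed by $0\le j<n$. Let $\mathfrak q$ be its quotient by the first relation of \eqref{eqn:node} for $0\le j<n$, where $\Psi_n$ is read as $e^{-\bX}\cdot\Psi_0$. Then $H_1(\mathfrak q)$ has dimension $1+n(\ell+1)-n=N+1$, and it maps onto $H_1(\fp_N)$. Since $\fp_N$ is free of rank $N+1$, the map $\mathfrak q\to\fp_N$ is an isomorphism.

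By \eqref{eqn:A}, we have $g_*\ee_x=\pm g_x\cdot\ee_x$, with a sign that does not depend on $x$. So
$$
h_j\cdot\Psi_j(g_*\ee_0)+h_{j+1}\cdot\Psi_{j+1}(g_*\ee_\infty)=\pm h_j\Psi_j(g_0)\cdot\big(\Psi_j(\ee_0)+\Psi_{j+1}(\ee_\infty)\big)=0.
$$
Thus \eqref{eqn:phi} for $0\le j<n$ respects the relations of $\mathfrak q$ and defines a unique endomorphism. Since $h_{j+n}=h_ne^{-\bX}h_je^{\bX}$, the formula holds for all $j$, and $e^{-s\bX}$ goes to $h_{sn}e^{-s\bX}$ for $s\in\Z$.

Now apply $\phi(g)$ to the value of a chain. Between consecutive factors there appears $h_j^{-1}h_{j+1}=\Psi_j(g_0)\Psi_{j+1}(g_\infty)^{-1}$ or its inverse. These are the factors that turn each $g_*f_a$ into $gf_a$. Finally, the values of chains include $e^{-\bX}$ and all $\exp\Psi_j(v)$, so they determine an endomorphism. Hence $\phi$ is multiplicative and each $\phi(g)$ is invertible.
\end{proof}

The formulas \eqref{eqn:phi} are rational and respect weights. So they define a representation of $\cK_\ell$, and a graded representation of $\fk_\ell$, on $\fp_N$. Also, $\phi(\kappa)$ is the conjugation that fixes $\bX$, $2\pi i\bY$ and each $2\pi i\bt_\zeta$. We denote it by $\kappa$ too, and write $\overline S=\kappa S\kappa$ for an automorphism $S$.

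When $(n,\ell)=(1,N)$, this representation is $\phi_\elp$. Indeed, the motivic monodromy of \cite[\S6]{hopper} sends each loop to the value of a chain of motivic KZ transports. When $(n,\ell)=(N,1)$, we call the representation $\phi_\gon$.

\section{Heads}

Differentiating \eqref{eqn:phi} with $n=1$ gives
\begin{equation}\label{eqn:ell}
\phi_\elp(\sigma)\circ\Psi=\Psi\circ\sigma,\qquad\phi_\elp(\sigma)(e^{-\bX})=\Psi(\sigma_0)e^{-\bX}-e^{-\bX}\Psi(\sigma_\infty).
\end{equation}

\begin{prop}\label{prop:head}
Suppose $\sigma\in D^d\fk_N$ has weight $m$, where $d\ge1$. Let $\psi$ be the depth $d$ part of $\sigma_0$, evaluated at $\ee_0=\bY$ and $\ee_\zeta=\bt_\zeta$.
\begin{enumerate}[(i)]
\item $\phi_\elp(\sigma)$ has no component of bidegree $(d',m)$ with $d'<d$. Its component of bidegree $(d,m)$ is the derivation
$$
\delta_\psi:\quad\bY\mapsto[\psi,\bY],\qquad\bt_\beta\mapsto[\psi-[\beta]\psi,\bt_\beta].
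$$
It vanishes only if $\sigma\in D^{d+1}\fk_N$.
\item If $d=1$, then $\delta_\psi=\frac12\sum_\eta c_\sigma(\eta)\,\e^\op_{m+1,\eta}$.
\item If $m=1$, then $\phi_\elp(\sigma)=\frac12\sum_\eta c_\sigma(\eta)\,\e_{2,\eta}$.
\end{enumerate}
\end{prop}

\begin{proof}
By \eqref{eqn:sigma}, every $\sigma_x$ lies in $D^d$. The relation $\sum_x[\sigma_x,\ee_x]=0$ then gives $[\sigma_0-\sigma_\infty,\ee_0]\in D^{d+1}$. Hence
\begin{equation}\label{eqn:parity}
\sigma_\infty\equiv\sigma_0\bmod D^{d+1}.
\end{equation}
Put $\delta'=\phi_\elp(\sigma)-\ad\Psi(\sigma_0)$. By \eqref{eqn:sigma} and \eqref{eqn:ell},
$$
\delta'(\Psi(\ee_0))=0,\qquad\delta'(\bt_\beta)=-[\Psi([\beta]\sigma_0),\bt_\beta],\qquad\delta'(\bX)=\frac{\bX}{e^\bX-1}\cdot\Psi(\sigma_\infty-\sigma_0).
$$
Let $P^\bullet$ be the decreasing filtration of $\fp_N$ by the first entry of the bidegree. Then $\Psi(D^a)\subset P^a$ for all $a$, and $\Psi(\sigma_0)\equiv\psi\bmod P^{d+1}$. So $\delta'(\bt_\beta)$ and $\delta'(\bX)$ lie in $P^{d+1}$. Since $\bY=\frac{e^\bX-1}{\bX}\cdot\Psi(\ee_0)$, so does $\delta'(\bY)$. Thus $\phi_\elp(\sigma)$ raises $P^\bullet$ by $d$, with leading part $\delta_\psi$. As $\bY$ and the $\bt_\zeta$ are free, $[\psi,\bY]$ vanishes only if $\sigma_0\in D^{d+1}$. This proves (i).

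For $d=1$, \eqref{eqn:parity} says that $c_\sigma(\bar\eta)=(-1)^{m-1}c_\sigma(\eta)$. Comparing $\delta_\psi$ with \eqref{eqn:eps} now gives (ii). If $m=1$, then $\sigma_\infty=\sigma_0$ and $\Psi(\sigma_0)=\psi$. So $\delta'$ kills $\bX$ and $\bY$, and $\phi_\elp(\sigma)=\delta_\psi$. This proves (iii).
\end{proof}

\section{The KZB local system}

\subsection{The connection}

Put $q=e^{2\pi i\tau}$ and $w=e^{2\pi iz}$. We regard the Kronecker function as a Laurent series in $x$. For $|q|<|w|<|q|^{-1}$ it is
\begin{equation}\label{eqn:F}
F_\tau(x,z)=\frac1{e^x-1}+\frac w{w-1}-\sum_{k,l\ge1}\big(e^{kx}w^l-e^{-kx}w^{-l}\big)q^{kl}.
\end{equation}
For $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\SL_2(\Z)$ write $J=c\tau+d$. By \cite[\S3]{zagier},
\begin{equation}\label{eqn:Fmod}
F_\tau(x,z+\tau)=e^{-x}F_\tau(x,z),\qquad F_{\gamma\tau}(x/J,z/J)=Je^{cxz/J}F_\tau(x,z).
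\end{equation}

A \emph{level structure} is an injective homomorphism $\lambda:\bmu_N\to(\Q/\Z)^2$, written $\zeta\mapsto(x_\zeta,y_\zeta)$. The group $\SL_2(\Z)$ acts on level structures on the right. Let $E'_{\lambda,\tau}$ be the curve $\C/(\Z\tau+\Z)$ minus the points $x_\zeta\tau+y_\zeta$. Its base point is $\partial/\partial w$ at $z=0$. Along this curve the KZB form is
$$
\omega_{\lambda,\tau}=\Big(\bY+\sum_\zeta\Big(e^{-x_\zeta\bX}F_\tau(\bX,z-x_\zeta\tau-y_\zeta)-\frac1\bX\Big)\cdot\bt_\zeta\Big)\frac{dw}w.
$$
It does not depend on the lifts of $x_\zeta$ and $y_\zeta$ to $\Q$. By \eqref{eqn:Fmod} and \eqref{eqn:expY}, translation by $\tau$ acts on it by $e^{-\bX}$. So there is a homomorphism
$$
\Theta_{\lambda,\tau}:\pi_1(E'_{\lambda,\tau})\to\exp(\fp_N\otimes\C),\qquad\alpha\mapsto I(\tilde\alpha)\,e^{-s\bX},
$$
where $\tilde\alpha$ is the lift of $\alpha$ that runs from $0$ to $s\tau+s'$.

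A loop around a puncture has logarithm $2\pi i\bt_\zeta$ modulo commutators. Modulo the $\bt_\zeta$, we have $\log\Theta_{\lambda,\tau}(\alpha)=2\pi i(s\tau+s')\bY-s\bX$. So the logarithms of the image generate $\fp_N\otimes\C$. In particular, a linear or an antilinear automorphism is determined by its values on this image.

The flatness of the KZB connection amounts to the following statement.

\begin{theorem}[{\cite{CG}, \cite{hopper:kzb}; see also \cite[\S12.1]{hopper}}]\label{thm:KZB}
For a loop $\alpha$ that varies continuously with $\tau$,
$$
q\frac{d}{dq}\Theta_{\lambda,\tau}(\alpha)=-\big(\e_0+A_\lambda(\tau)\big)\Theta_{\lambda,\tau}(\alpha),
$$
where
$$
A_\lambda(\tau)=-\frac12\sum_{k\ge2}\sum_{\zeta\in\bmu_N}\frac{k-1}{(2\pi i)^k}G_{k,\lambda(\zeta)}(\tau)\,\e_{k,\zeta},\qquad
G_{k,(x,y)}(\tau)=\sum_{(u,v)\ne(0,0)}\frac{e^{2\pi i(uy-vx)}}{(u\tau+v)^k}.
$$
\end{theorem}

The last sum is over $\Z^2$, with the usual regularization when $k=2$. The series $G_{2,(0,0)}$ is quasimodular, and the others are holomorphic modular forms of level $N$.

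Suppose that, on the imaginary axis, each coefficient of a function of $\tau$ is a polynomial in $\tau$ plus an exponentially small term. The value of its \emph{polynomial part} at $\tau=0$ is its \emph{regularized limit}. Both are compatible with products. Let $\cI_\lambda(\tau)\in\cU(\C)$ be the solution of
$$
d\cI_\lambda=\cI_\lambda\,\big(e^{2\pi i\tau\e_0}\cdot A_\lambda(\tau)\big)\frac{dq}q
$$
with regularized limit 1. It is the generating series of the regularized iterated integrals from $i\infty$ to $\tau$ of the forms $\tau^jG_{k,\lambda(\zeta)}(\tau)\,d\tau$, $0\le j\le k-2$. By Theorem \ref{thm:KZB},
\begin{equation}\label{eqn:limit}
\Theta_\lambda:=\cI_\lambda(\tau)\circ e^{2\pi i\tau\e_0}\circ\Theta_{\lambda,\tau}
\end{equation}
does not depend on $\tau$. It is therefore the regularized limit of $\Theta_{\lambda,\tau}$.

\subsection{The nodal cubic and the $N$-gon}

Define level structures by
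$$
\lambda_r(\xi)=(0,r/N)\quad\text{for }r\in(\Z/N\Z)^\times,\qquad\lambda_\gon(\xi)=(1/N,0).
$$
To $\lambda_r$ we attach $(n,\ell)=(1,N)$. To $\lambda_\gon$ we attach $(n,\ell)=(N,1)$ and $r=1$. In both cases $\bt_{j,\zeta}$ belongs to the puncture $w=q^{j/n}\zeta^r$. Let $g^\tau\in\cA_\ell$ be the element with $g_*$ the identity, $g_0=\exp(2\pi i\tau\ee_0/n)$, and $g_x=1$ for $x\ne0$.

\begin{prop}\label{prop:degen}
Let $\lambda$ be $\lambda_r$ or $\lambda_\gon$. For every loop $\alpha$ there are paths $\delta_0,\dots,\delta_k$ in $U_\ell$ such that
$$
\Theta_\lambda(\alpha)=\langle I(\delta_0),\dots,I(\delta_k)\rangle,
$$
where $I$ refers to the form $\omega_r$ of level $\ell$. The polynomial part of $\Theta_{\lambda,\tau}$ is $\phi(g^\tau)\circ\Theta_\lambda$.
\end{prop}

\begin{proof}
Take $\tau$ imaginary and put $\rho=q^{1/n}>0$. Cover $\C^\times$ by the annuli $w=\rho^ju$, where $\rho^{1/2}\le|u|\le\rho^{-1/2}$ and $j\in\Z$. On the $j$th annulus, represent the punctures by $\rho^k\zeta^r$ with $j-n<k\le j$. The variable substituted for $w$ in \eqref{eqn:F} is then $\rho^{j-k}u\zeta^{-r}$, whose modulus lies between $\rho^{n-1/2}$ and $\rho^{-1/2}$. Up to $O(\rho^{1/2})$ in each coefficient, the Kronecker function is therefore $1/(e^x-1)$ if $k<j$, and $1/(e^x-1)+u/(u-\zeta^r)$ if $k=j$. Comparing with \eqref{eqn:Psi} gives
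$$
\omega_{\lambda,\tau}=\Psi_j(\omega_r(u))+O(\rho^{1/2})\frac{du}u
$$
uniformly on the annulus. The error term is holomorphic there.

Up to homotopy, the lift of $\alpha$ to $\C^\times$ is made of paths $\delta_0,\dots,\delta_k$ in $U_\ell$ that do not depend on $\tau$. They run between the base points $0$, $1$ and $\infty$, are placed on successive annuli, and are cut off where they leave an annulus along the positive real axis. Each has length $O(|\log\rho|)$ for $|du/u|$. So dropping the error term changes each coefficient of $I(\tilde\alpha)$ by $O(\rho^{1/2}|\log\rho|^C)$ for some $C$.

Up to an error of the same size, cutting off an end point $0$ multiplies $I(\delta_a)$ on the right by $\rho^{\ee_0/2}$. Cutting off an initial point $\infty$ multiplies it on the left by $\rho^{-\ee_\infty/2}$. By \eqref{eqn:node}, a passage from annulus $j$ to annulus $j+1$ thus inserts the factor $\Psi_j(\rho^{\ee_0})$, and the opposite passage inserts its inverse. Hence the polynomial part of $\Theta_{\lambda,\tau}(\alpha)$ is $\langle g^\tau I(\delta_0),\dots,g^\tau I(\delta_k)\rangle$. Set $\tau=0$ for the first assertion, and use Proposition \ref{prop:glue} for the second.
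\end{proof}

\begin{cor}\label{cor:real}
The antilinear automorphism $\phi_\elp(\sv_r)\kappa$ fixes the image of $\Theta_{\lambda_r}$ pointwise, and $\phi_\gon(\sv)\kappa$ fixes the image of $\Theta_{\lambda_\gon}$ pointwise.
\end{cor}

\begin{proof}
In both cases the automorphism is $\phi(\kappa_r)$, and $\kappa_r$ fixes each $I(\delta_a)$.
\end{proof}

We also recover \cite[Lemma 11.1]{hopper}.

\begin{cor}\label{cor:L}
The image of $\phi_\elp$ commutes with $L=\e_0+A_{\lambda_1}(i\infty)$.
\end{cor}

\begin{proof}
The polynomial part of $\cI_{\lambda_1}(\tau)$ is $e^{2\pi i\tau L}e^{-2\pi i\tau\e_0}$. So \eqref{eqn:limit} and Proposition \ref{prop:degen} give $\phi(g^\tau)=e^{-2\pi i\tau L}$. The group $\cK_N(\C)$ fixes the loops $\exp(s\ee_0)$ at $0$, so it commutes with $g^\tau$.
\end{proof}

\subsection{Transport between cusps}\label{sec:modular}

Let $\gamma\in\SL_2(\Z)$. The map $z'\mapsto z=Jz'$ is an isomorphism $E'_{\lambda,\gamma\tau}\to E'_{\lambda\gamma,\tau}$. It multiplies the base tangent vector by $J$. Together with a branch of $\log J$, it induces an isomorphism $\gamma_*$ of fundamental groups. Define $\sw_\gamma\in\SL_2(\C)$ by
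$$
\bX\mapsto a\bX-b\,(2\pi i\bY),\qquad2\pi i\bY\mapsto-c\bX+d\,(2\pi i\bY),
$$
and set
\begin{equation}\label{eqn:S}
S_{\lambda,\gamma}=\cI_{\lambda\gamma}(\tau)\,J^{\ad\bt_1}\,\sw_\gamma\,\cI_\lambda(\gamma\tau)^{-1}\in G(\C).
\end{equation}

\begin{prop}\label{prop:S}
We have $\Theta_{\lambda\gamma}\circ\gamma_*=S_{\lambda,\gamma}\circ\Theta_\lambda$. In particular, $S_{\lambda,\gamma}$ does not depend on $\tau$.
\end{prop}

\begin{proof}
Let $M\in\SL_2(\C)$ send $\bX$ to $\bX/J$ and $2\pi i\bY$ to $J(2\pi i\bY)-c\bX$. If $(x,y)=(x',y')\gamma$, then
\begin{equation}\label{eqn:xy}
x'+c(x\tau+y)=Jx.
\end{equation}
From \eqref{eqn:Fmod}, \eqref{eqn:xy} and \eqref{eqn:expY} we get
$$
M(\omega_{\lambda,\gamma\tau})=e^{cz\bX/J}\cdot\omega_{\lambda\gamma,\tau}-c\bX\,dz/J.
$$
This is a gauge transformation. For a path from $z=0$ to $z=s\tau+s'$, it multiplies $I$ on the right by $e^{-c(s\tau+s')\bX/J}$. By \eqref{eqn:xy} for $(x,y)=(s,s')$, this factor accounts exactly for the change in the exponential in the definition of $\Theta$. Rescaling the base vector conjugates by $J^{\bt_1}$. Altogether,
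$$
\Theta_{\lambda\gamma,\tau}\circ\gamma_*=J^{\ad\bt_1}\circ M\circ\Theta_{\lambda,\gamma\tau}.
$$
Now use \eqref{eqn:limit} and the identity $e^{2\pi i\tau\e_0}Me^{-2\pi i(\gamma\tau)\e_0}=\sw_\gamma$.
\end{proof}

For $r\in(\Z/N\Z)^\times$, choose $\gamma$ with $(a,b)\equiv(0,r)\bmod N$. Then $\lambda_\gon\gamma=\lambda_r$, and we put $S_r=S_{\lambda_\gon,\gamma}$. For $r=1$ we take $\gamma=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$, so that $S_1$ is built from the iterated Eisenstein integrals from $i\infty$ to $0$.

The stabilizer of $\lambda_1$ is $\Gamma_1(N)$. Let $\mathcal M$ be the group generated by the $S_{\lambda_1,\gamma}$, for all $\gamma\in\Gamma_1(N)$ and all branches of $\log J$. By Proposition \ref{prop:S}, it preserves the image of $\Theta_{\lambda_1}$.

\begin{lemma}\label{lem:dense}
The group $\mathcal M$ is Zariski dense in $G_\C$.
\end{lemma}

\begin{proof}
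Let $G'$ be its closure. It maps onto $\SL_2$. It contains $\exp(2\pi i\ad\bt_1)$, and hence $\exp(\C\ad\bt_1)$. Suppose that $G'\ne G$. Then the image of $G'\cap\cU$ in $H_1(\fu_N)\otimes\C$ is a proper closed $\SL_2$-submodule. So it is killed by a map onto an irreducible module $V=S^{k-2}H\otimes\C$.

This map kills the $\e_{k',\zeta}$ with $k'\ne k$, and sends $\e_{k,\zeta}$ to $a_\zeta\bX^{k-2}$. The $a_\zeta$ are not all zero, they satisfy $a_{\bar\zeta}=(-1)^ka_\zeta$, and $a_1=0$ if $k=2$. So $f=\sum a_\zeta G_{k,\lambda_1(\zeta)}$ is a holomorphic modular form for $\Gamma_1(N)$. For $s\ge1$, its coefficient of $q^s$ is a nonzero constant times
$$
\sum_{e\mid s}(s/e)^{k-1}\sum_\zeta a_\zeta\zeta^e.
$$
Taking for $s$ the least $e\ge1$ with $\sum a_\zeta\zeta^e\ne0$ shows that $f\ne0$.

The image of $\cI_{\lambda_1}(\tau)$ in $V$ is a nonzero multiple $P(\tau)$ of the Eichler integral $\int_{i\infty}^\tau f(\tau)(\bX+2\pi i\tau\bY)^{k-2}d\tau$. The image of $G'$ in $V\rtimes\SL_2$ meets $V$ trivially, so it is conjugate to $\SL_2$ by some $v\in V$. By \eqref{eqn:S},
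$$
P(\tau)-\sw_\gamma P(\gamma\tau)=v-\sw_\gamma v\qquad\text{for all }\gamma\in\Gamma_1(N).
$$
Thus the class of $f$ in $H^1(\Gamma_1(N),V)$ vanishes. This is impossible, because the Eichler--Shimura map is injective on holomorphic modular forms.
\end{proof}

\section{Galois representation of $\fk_N$}

\begin{proof}[Proof of Theorem \ref{bthm:sv}]
By Proposition \ref{prop:S}, $S_r$ maps the image of $\Theta_{\lambda_\gon}$ onto that of $\Theta_{\lambda_r}$. By Corollary \ref{cor:real}, the antilinear automorphisms $\phi_\elp(\sv_r)\kappa$ and $S_r\phi_\gon(\sv)\kappa S_r^{-1}$ both fix the latter image pointwise. So they are equal. Multiply on the right by $\kappa$.
\end{proof}

The next theorem is used only for the ``only if'' part of Theorem \ref{bthm:oda}(ii) and for the semidirect product. It follows from Takao's proof of Oda's conjecture \cite{takao} and Brown's theorem \cite{brown:MTM}. For this formulation see \cite[Thm 9.3]{hain} and \cite{saad}.

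\begin{theorem}[Takao, Brown]\label{thm:takao}
When $N=1$, the map $\fk_1\to(\Der\fp_1)/\fu_1$ induced by $\phi_\elp$ is injective.
\end{theorem}

Let $\fn$ be the normalizer of $\fg$ in $\Der\fp_N$. It is bigraded, since $\fg$ is. It normalizes $\fu_N$, which is the radical of $\fg$.

\begin{proof}[Proof of Theorem \ref{bthm:oda}]
The group $\mathcal M$ preserves the image of $\Theta_{\lambda_1}$, so it commutes with $\phi_\elp(\sv_1)\kappa$. Conjugation by an antilinear automorphism is a homeomorphism of $\Aut(\fp_N\otimes\C)$ for the Zariski topology. By Lemma \ref{lem:dense}, $\phi_\elp(\sv_1)\kappa$ therefore normalizes $G(\C)$. So does $\kappa$, because $\fg$ is rational and graded by weight. Hence $\phi_\elp(\sv_1)$ normalizes $G(\C)$, and each $\overline S_r$ lies in $G(\C)$.

Theorem \ref{bthm:sv} now shows that $\phi_\gon(\sv)$ and all the $\phi_\elp(\sv_r)$ normalize $G(\C)$, and that they have the same class modulo $G(\C)$. These elements are prounipotent. So their logarithms lie in $\fn\otimes\C$ and agree modulo $\fg\otimes\C$. The same then holds for their components of each weight.

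Consider the set of $\sigma\in\fk_N\otimes\C$ such that $\phi_\elp(\sigma)$ and $\phi_\gon(\pr\sigma)$ lie in $\fn\otimes\C$ and agree modulo $\fu_N\otimes\C$. It is a closed subalgebra. It contains the components of weight $m\ge2$ of each $\log\sv_r$, because $\fg$ and $\fu_N$ coincide in those weights. It contains the weight 1 part, by Proposition \ref{prop:head}(iii) and because $\fk_1$ vanishes in weight 1. By Lemma \ref{lem:borel}, it is all of $\fk_N\otimes\C$. As $\pr$ is surjective, this proves the first assertion, (i), and the ``if'' part of (ii).

For the converse, map $\fp_N$ onto $\fp_1$ by killing the $\bt_\zeta$ with $\zeta\ne1$. By \eqref{eqn:eps}, $\e_{k,1}$ induces the derivation of the same name, and the other $\e_{k,\zeta}$ induce zero. So $\fu_N$ maps to $\fu_1$. By \eqref{eqn:ell}, $\phi_\elp(\sigma)$ induces $\phi_\elp(\pr\sigma)$. If $\phi_\elp(\sigma)\in\fu_N$, then $\pr\sigma=0$ by Theorem \ref{thm:takao}.

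Finally, (i) and (ii) show that $\phi_\gon$ is injective and that its image is a complement to the ideal $\fu_N$ in $\fu_N+\phi_\elp(\fk_N)$.
\end{proof}

For $\sigma'\in\fk_1$ of weight $m$, let $\bz(\sigma')$ be the projection of $\phi_\gon(\sigma')$ to the $\fsl_2$-invariants of $\Der\fp_N$. It has bidegree $(m,m)$.

\begin{theorem}\label{thm:decomp}
For all $N\ge1$ and all $\sigma\in\fk_N$ of weight $m\ge1$,
$$
\phi_\elp(\sigma)=\frac12\sum_{\eta\in\bmu_N}c_\sigma(\eta)\,\e^\op_{m+1,\eta}+\bz(\pr\sigma)+R,
$$
where $R\in[\fu_N,\fu_N]$ has only components of degree at least $m+2$.
\end{theorem}

\begin{proof}
By Proposition \ref{prop:head}(iii), we may assume that $m\ge2$. Put $\bz=\bz(\pr\sigma)$. The space $\fn$ is an $\fsl_2$-module, and $\fsl_2$ acts trivially on $\fn/\fg$. So $\bz\in\fn$ and $\phi_\gon(\pr\sigma)-\bz\in\fu_N$. By Theorem \ref{bthm:oda}, $u=\phi_\elp(\sigma)-\bz$ lies in $\fu_N$.

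The degree $k$ part of $H_1(\fu_N)$ is a sum of copies of $S^{k-2}H$. The action of $\bz$ on $H_1(\fu_N)$ commutes with $\fsl_2$ and raises degree, so it is zero. Now $L-\e_0\in\fu_N$ and $[\e_0,\bz]=0$. So Corollary \ref{cor:L} gives
$$
0=[L,\bz+u]\equiv[\e_0,u]\bmod[\fu_N,\fu_N].
$$
The class of $u$ in $H_1(\fu_N)$ is therefore a combination of the $\e^\op_{k,\eta}$. These have bidegree $(1,k-1)$. Hence every component of $u$ other than that of bidegree $(1,m)$ lies in $[\fu_N,\fu_N]$. The component of bidegree $(1,m)$ is the same as that of $\phi_\elp(\sigma)$. Proposition \ref{prop:head} computes it and shows that there is none of lower degree.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bthm:gen}]
By Lemma \ref{lem:b}, the function of $\bsigma_{m,\zeta}$ is
$$
c(\eta)=b_{m,\zeta}(\eta)+(-1)^{m-1}b_{m,\zeta}(\bar\eta).
$$
Since $\e^\op_{m+1,\bar\eta}=(-1)^{m-1}\e^\op_{m+1,\eta}$, we have $\frac12\sum c(\eta)\e^\op_{m+1,\eta}=\sum b_{m,\zeta}(\eta)\e^\op_{m+1,\eta}$. This is the head, by Proposition \ref{prop:head}.

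Modulo commutators, $\pr\bsigma_{m,\zeta}$ is $0$ if $m$ is even, and is $c(1)\bsigma_m=2b_{m,\zeta}(1)\bsigma_m$ if $m$ is odd. Since $\pr$ maps $[\fk_N,\fk_N]$ onto $[\fk_1,\fk_1]$, we can change $\bsigma_{m,\zeta}$ by commutators so that this holds exactly. Now apply Theorem \ref{thm:decomp}, noting that $b_{m,\zeta}(1)=N^{m-1}/\prod_{p\mid N}(1-p^{m-1})$.
\end{proof}

\begin{example}
The first level for which the constants are not given in \cite{hopper} is $N=10$. With $s=m-1$, the head of $\phi_\elp(\bsigma_{m,\zeta})$ is
$$
\e^\op_{m+1,\zeta}+\sum_{j=1}^4\frac{2^{js}}{1-2^{4s}}\,\e^\op_{m+1,\zeta^{2^j}}+\frac{5^s}{1-5^s}\,\e^\op_{m+1,-1}+\frac{10^s}{(1-2^s)(1-5^s)}\,\e^\op_{m+1,1}.
$$
\end{example}

\begin{proof}[Proof of Theorem \ref{bthm:depth}]
Let $\sigma\in D^d\fk_N$ have weight $m$. By Proposition \ref{prop:head}(i), $\sigma\mapsto\delta_\psi$ induces an injective homomorphism of bigraded Lie algebras $\Gr_D^\bullet\fk_N\to\Der\fp_N$. The term of degree $d+m$ in $[L,\phi_\elp(\sigma)]=0$ is $[\e_0,\delta_\psi]=0$. It remains to show that $\delta_\psi\in\fu_N$.

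By Theorem \ref{bthm:oda}, $\delta_\psi\in\fn$. Its bracket with the diagonal element of $\fsl_2$ is $(d-m)\delta_\psi$. This bracket lies in $\fg$ and has positive degree, so it lies in $\fu_N$. That settles the case $d\ne m$.

The case $d=m=1$ is Proposition \ref{prop:head}(iii). If $d=m\ge2$, then $(\pr\sigma)_0$ is a Lie polynomial of degree $m$ in $\ee_1$ alone, so it is zero. By \eqref{eqn:sigma} and \eqref{eqn:phi}, $\phi_\gon(\pr\sigma)=0$. Hence $\phi_\elp(\sigma)\in\fu_N$ by Theorem \ref{bthm:oda}(i), and its component $\delta_\psi$ lies in $\fu_N$ as well.
\end{proof}

\section{Iterated Eisenstein integrals}

Let $\cZ_N$ be the $\Q[(2\pi i)^{\pm1}]$-algebra generated by the $N$-cyclotomic multiple zeta values. Saad \cite{saad} expressed classical multiple zeta values by iterated Eisenstein integrals of level 1. The next result shows that the remaining cyclotomic values come from the integrals of $\Gamma_1(N)$ Eisenstein series from $i\infty$ to $0$.

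\begin{cor}
The ring $\cZ_N$ is generated over $\cZ_1$ by the matrix entries of $S_1$.
\end{cor}

\begin{proof}
By Proposition \ref{prop:degen}, the coefficients of $\Theta_{\lambda_1}$ lie in $\cZ_N$ and those of $\Theta_{\lambda_\gon}$ lie in $\cZ_1$. On $H_1$, the determinant of $\Theta_{\lambda_\gon}$ is a nonzero rational multiple of a power of $2\pi i$. So $\Theta_{\lambda_\gon}$ induces an isomorphism of free Lie algebras over $\cZ_1$. By Proposition \ref{prop:S}, the entries of $S_1$ and the coefficients of $\Theta_{\lambda_1}$ generate the same $\cZ_1$-algebra $B\subset\cZ_N$.

Let $\Phi$ be the series $I$ of the path that makes a half turn at $1$ and then runs straight to $0$. Its coefficients generate $\cZ_N$ over $\Q[(2\pi i)^{\pm1}]$, and its coefficients of $\ee_0^k$ vanish for $k\ge1$. The image of $\Theta_{\lambda_1}$ contains $\exp\Psi(\Phi\cdot2\pi i\ee_0)$. The map $\Psi$ is rational, and it is injective because $\bY$ and the $\bt_\zeta$ are free. So $v=\Phi\cdot\ee_0$ has coefficients in $B$. The equation $\Phi\ee_0=v\Phi$ expresses the bracket of each homogeneous part of $\Phi$ with $\ee_0$ in terms of $v$ and the lower parts. Only the polynomials in $\ee_0$ commute with $\ee_0$. By induction, $\Phi$ has coefficients in $B$.
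\end{proof}

We also obtain equivariant iterated Eisenstein integrals for every $\Gamma_1(N)$. In level 1 these are due to Brown \cite{brown:eqv}. In level 2, the equivariance of a series of this kind is conjectured in \cite{level2}. We have not compared normalizations with that paper, and we do not treat $\Gamma(2)$.

\begin{cor}
Put $\cJ(\tau)=\cI_{\lambda_1}(\tau)^{-1}\,\phi_\elp(\sv_1)\,\overline{\cI_{\lambda_1}(\tau)}$. Then $\cJ(\tau)\in\cU(\C)\,\phi_\elp(\sv_1)$, and for all $\gamma\in\Gamma_1(N)$,
$$
\cJ(\tau)=|c\tau+d|^{2\ad\bt_1}\,\sw_\gamma\,\cJ(\gamma\tau)\,\sw_\gamma^{-1}.
$$
\end{cor}

\begin{proof}
The first claim holds because $\phi_\elp(\sv_1)$ normalizes $\cU$. Since $S=S_{\lambda_1,\gamma}$ commutes with $\phi_\elp(\sv_1)\kappa$, we have $\phi_\elp(\sv_1)=S\,\phi_\elp(\sv_1)\,\overline S^{\,-1}$. Substitute \eqref{eqn:S}. Then use that $\overline{\sw}_\gamma=\sw_\gamma$, that $\kappa(\bt_1)=-\bt_1$, and that $\ad\bt_1$ commutes with all the factors.
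\end{proof}

\begin{thebibliography}{99}

\bibitem{andre}
Y.~Andr\'e: {\em Mumford--Tate groups of mixed Hodge structures and the theorem of the fixed part}, Compositio Math. 82 (1992), 1--24.

\bibitem{brown:MTM}
F.~Brown: {\em Mixed Tate motives over $\Z$}, Annals of Math. 175 (2012), 949--976.

\bibitem{brown:sv}
F.~Brown: {\em Single-valued motivic periods and multiple zeta values}, Forum Math. Sigma 2 (2014).

\bibitem{brown:depth3}
F.~Brown: {\em Zeta elements in depth 3 and the fundamental Lie algebra of the infinitesimal Tate curve}, Forum Math. Sigma 5 (2017). {\sf [arXiv:1504.04737]}

\bibitem{brown:eqv}
F.~Brown: {\em A class of non-holomorphic modular forms II: equivariant iterated Eisenstein integrals}, Forum Math. Sigma 8 (2020).

\bibitem{CG}
D.~Calaque \& M.~Gonzalez: {\em On the universal ellipsitomic KZB connection}, Selecta Math. 26, 73 (2020).

\bibitem{level2}
E.~Claasen, M.~Doroudiani, C.~Duhr, A.~Kleinschmidt, F.~Lippert, O.~Schlotterer \& Y.~Sohnle: {\em Equivariant iterated Eisenstein integrals for congruence subgroups of level 2}, 2026. {\sf [arXiv:2611.26597]}

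\bibitem{CP}
B.~Collas \& S.~Philip: {\em On Oda's problem and special loci}, preprint, 2023.

\bibitem{DG}
P.~Deligne \& A.~B.~Goncharov: {\em Groupes fondamentaux motiviques de Tate mixte}, Ann. Sci. \'Ecole Norm. Sup. 38 (2005), 1--56.

\bibitem{DDD}
D.~Dorigoni, M.~Doroudiani, J.~Drewitt, M.~Hidding, A.~Kleinschmidt, O.~Schlotterer, L.~Schneps \& B.~Verbeek: {\em Canonicalizing zeta generators: genus zero and genus one}, 2024. {\sf [arXiv:2406.05099]}

\bibitem{enriquez}
B.~Enriquez: {\em Elliptic associators}, Selecta Math. 20 (2014), 491--584.

\bibitem{gonch}
A.~B.~Goncharov: {\em The dihedral Lie algebras and Galois symmetries of $\pi_1^{(l)}(\mathbb P^1-(\{0,\infty\}\cup\mu_N))$}, Duke Math. J. 110 (2001), 397--487.

\bibitem{hain}
R.~Hain: {\em Johnson homomorphisms}, EMS Surv. Math. Sci. 7 (2020). {\sf [arXiv:1909.03914]}

\bibitem{HM}
R.~Hain \& M.~Matsumoto: {\em Universal mixed elliptic motives}, J. Inst. Math. Jussieu 19 (2020), 663--766.

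\bibitem{hopper:kzb}
E.~Hopper: {\em The universal elliptic KZB connection in higher level}, 2021. {\sf [arXiv:2107.14320]}

\bibitem{hopper}
E.~Hopper: {\em Polylogarithm variations and motivic extensions of $\Q$ by $\Q(m)$}, 2022. {\sf [arXiv:2208.01153]}

\bibitem{IN}
Y.~Ihara \& H.~Nakamura: {\em On deformation of maximally degenerate stable marked curves and Oda's problem}, J. Reine Angew. Math. 487 (1997), 125--151.

\bibitem{saad}
A.~Saad: {\em Multiple zeta values and iterated Eisenstein integrals}, 2020. {\sf [arXiv:2009.09885]}

\bibitem{takao}
N.~Takao: {\em Braid monodromies on proper curves and pro-$\ell$ Galois representations}, J. Inst. Math. Jussieu 11 (2012).

\bibitem{zagier}
D.~Zagier: {\em Periods of modular forms and Jacobi theta functions}, Invent. Math. 104 (1991), 449--465.

\end{thebibliography}
\end{document}
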